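\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,stmaryrd,slashed}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\reg}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\Large\bf On the one-loop superstring worldsheet\\[2mm] for 1/8-BPS Wilson loops of arbitrary shape}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We compute the one-loop correction to the $AdS_5\times S^5$ superstring partition function for 1/8-BPS Wilson loops of arbitrary shape on a two-sphere. The worldsheet is any stable supersymmetric immersed disc in the topological class of the latitude, and no isometry is assumed. Bosonic and fermionic determinants cancel up to a rank-one contribution, which is a topological integral. With covariant point splitting, the ratio to the circular loop depends only on the enclosed area and equals the prediction of two-dimensional Yang-Mills theory. Zeta-function regularization of the squared Dirac operator adds a local term, which we determine for every contour. On the latitude this term is exactly the mismatch reported in the literature.
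\end{abstract}

\tableofcontents

\section{Introduction}

Supersymmetric Wilson loops in $\mathcal N=4$ SYM supply exact answers against which the quantization of the Green-Schwarz string can be tested. A particularly large class is that of the 1/8-BPS loops of~\cite{DGRT}, defined for any contour on a two-sphere. If the contour divides the unit sphere into areas $A_1$ and $A_2$, the planar expectation value, conjectured in~\cite{DGRT} and supported by localization~\cite{Pestun}, is
\be\label{gauge}
\langle W\rangle=\frac{2I_1(C\sqrt\lambda)}{C\sqrt\lambda}\simeq\sqrt{\frac2\pi}\;\frac{e^{C\sqrt\lambda}}{(C\sqrt\lambda)^{3/2}}\,,\qquad C=\frac{\sqrt{A_1A_2}}{2\pi}\,.
\ee
The exponent was derived from string theory for general contours in~\cite{GPR}. The prefactor predicts that the one-loop effective action exceeds that of the 1/2-BPS circle by $\frac32\ln C$, whatever the shape.

For smooth contours this prediction has been tested on the one-parameter family of latitudes~\cite{Drukker}, where $C=\cos\theta_0$. The Gelfand-Yaglom calculations~\cite{FPGSV,FPST} disagreed with it. Heat kernel perturbation theory reproduced it at order $\theta_0^2$~\cite{FTV}, as reviewed in~\cite{Forini}. Agreement for all $\theta_0$ was obtained in~\cite{CMZ} from phaseshifts on the cylinder with an invariant infrared cutoff. An exact zeta-function calculation on the disc~\cite{AFPRS} then found a new mismatch, starting at order $\theta_0^4$. Its authors traced it to a term quadratic in the scalar mass of the fermions and suspected a role of chiral symmetry. These methods need either a rotational symmetry or a small deformation of $AdS_2$, as for the wavy line~\cite{BT}\footnote{Later work has addressed the normalization~\cite{MTZ,GT} and the two-loop correction~\cite{BKT} for the circle. We are not aware of a one-loop calculation for a general contour in this class.}.

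Here we treat all shapes at once. Let the worldsheet be a smooth immersed disc which solves the supersymmetry equations, is stable, and lies in the topological class of the latitude, in the sense made precise in Section~\ref{sec:classical}. We show that
\begin{align}
\Gamma_c-\Gamma_c^{\rm circle}&=\frac32\ln C\,,\label{main}\\
\Gamma_\zeta-\Gamma_\zeta^{\rm circle}&=\frac32\ln C+\frac2\pi\int v^2\,dA\,.\label{mainzeta}
\end{align}
In $\Gamma_c$ all determinants are regularized by covariant point splitting, which for the bosons coincides with the zeta-function prescription. In $\Gamma_\zeta$ the fermions are instead regularized with the zeta function of the squared Dirac operator. The function $v$ is the Jacobian of the map from the worldsheet to $S^2\subset S^5$, and $dA$ is the induced area element.

No spectrum is computed. In Section~\ref{sec:fluct} the preserved supersymmetry is used to write all fluctuation operators in terms of two functions on the disc. In Section~\ref{sec:det} we vary these functions and express the variation of each determinant through scalar Green functions and explicit local terms\footnote{Pairing bosonic and fermionic operators through first-order intertwiners was used for a one-dimensional spectral problem in~\cite{CLMZ}. The supermultiplet structure for the latitude is described in~\cite{FPST}.}.

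\section{Supersymmetric worldsheets and their fluctuations}\label{sec:fluct}

\subsection{The classical solution}\label{sec:classical}

The string lies in $H^3\times S^2$, with coordinates $Y^2-\vec X^2=1$ and $\vec n^2=1$. The Poincar\'e coordinates are $\vec x=\vec X/Y$ and $z=1/Y$. We use a conformal coordinate $w=e^{-\sigma+i\tau}$ on the unit disc, with $*dw=-i\,dw$ and Lebesgue measure $d^2w$. The supersymmetry equations of~\cite{DGRT}, in the form (4.1) of~\cite{GPR}, are
\be\label{bps}
\begin{gathered}
Yd\vec X-\vec X\,dY=*d(\vec n\times\vec X)\,,\qquad
\vec X\times d\vec X+\vec n\times d\vec n=*d(Y\vec n)\,,\\
\vec X\cdot\vec n=\kappa={\rm const}\,.
\end{gathered}
\ee
Define $h$ and $p$ by
\be
h+p=\p\vec X\cdot\pb\vec X-\p Y\pb Y\,,\qquad h-p=\p\vec n\cdot\pb\vec n\,.
\ee
The induced metric is $4h\,dw\,d\bar w$, so $dA=4h\,d^2w$, and the equation of motion of $Y$ is $\p\pb Y=(h+p)Y$. We write $u=\ln h$ and $y=\ln Y$.

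We take $h>0$, a smooth simple contour $\vec x_0(\tau)$, and the usual power expansion at the boundary~\cite{GPR}. In it $\vec x=\vec x_0+O(\sigma^2)$, $z=|\dot{\vec x}_0|\sigma+O(\sigma^3)$ and $\vec n=\vec x_0\times\dot{\vec x}_0/|\dot{\vec x}_0|+O(\sigma)$. Hence
\be\label{asym}
h=\frac{1+O(\sigma^2)}{(1-|w|^2)^2}\,,\qquad Y=e^{y_0(\tau)}\coth\sigma\,\big(1+O(\sigma^2)\big)\,.
\ee
For the great circle $y_0$ and the corrections vanish.

We need a few identities satisfied by every solution. Write $\vec X=\kappa\vec n+\varrho\,\vec m_1$, where $(\vec m_1,\vec m_2,\vec n)$ is an oriented orthonormal frame. Then $Y^2=c^2+\varrho^2$ with $c=\sqrt{1+\kappa^2}$. The forms $\omega_{1,2}=\vec m_{1,2}\cdot d\vec n$ and $\omega_3=\vec m_2\cdot d\vec m_1$ obey
\be
d\omega_2=\omega_1\wedge\omega_3\,,\qquad d\omega_3=-\omega_1\wedge\omega_2\equiv-v\,dA\,.
\ee
With $P=dY/\varrho$, the components of \eqref{bps} along $\vec n$ are
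\be\label{frameeq}
\varrho\,\omega_3=*P-\kappa\omega_2\,,\qquad Y\omega_1=*\omega_2-\kappa P\,.
\ee
Substituting them in the induced metric gives $dA=P\wedge*P+\omega_2\wedge*\omega_2$, and then $dY\wedge\omega_3=(1+Yv)\,dA$. In terms of
\be\label{rdef}
r=1+2Yv
\ee
one finds
\be\label{forms}
\begin{aligned}
d(Y\omega_3)&=dA\,,& d\Big(\frac{\omega_3}{Y}\Big)&=-\frac{r}{Y^2}\,dA\,,\\
d\Big(\frac{\omega_3}{Y^3}\Big)&=-\frac{1+2r}{Y^4}\,dA\,,\qquad& d\Big(\frac{\varrho\,\omega_2}{Y}\Big)&=-\frac{\kappa r}{Y^2}\,dA\,.
\end{aligned}
\ee
By \eqref{frameeq}, $*dy=Y\omega_3-c^2\omega_3/Y+\kappa\varrho\,\omega_2/Y$. Its exterior derivative and the equation for $Y$ give
\be\label{pr}
\p\pb y=h+\frac{hr}{Y^2}\,,\qquad p=|\p y|^2+\frac{hr}{Y^2}\,.
\ee

The frame is singular where $\varrho=0$, but $\varrho\,\omega_2$ and $(f(Y)-f(c))\,\omega_3$ are smooth for any smooth $f$. The smooth extension of $d(f\omega_3)$ therefore satisfies
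\be
\int d(f\omega_3)=\oint f\omega_3-2\pi k f(c)\,,\qquad 2\pi k\equiv\oint\omega_3+\int v\,dA\,.
\ee
The integer $k$ is the signed number of zeros of $\vec X-\kappa\vec n$. It is invariant under deformations and equals $1$ for the stable latitude. By the \emph{topological class of the latitude} we mean $k=1$.

On the boundary $-\omega_2$ is the geodesic curvature of the contour times its line element, so $\oint\omega_2=A_1-2\pi$. Integrating \eqref{forms},
\be\label{top}
\int\frac{1+2r}{Y^4}\,dA=\frac{2\pi k}{c^3}\,,\qquad 2\pi-A_1=\frac{2\pi k\kappa}{c}\,.
\ee
For $k=1$ the second relation says that $1/c=C$\footnote{This relation between $\kappa$ and the area was obtained in~\cite{GPR} by a deformation argument.}.

Turning to fluctuations, we follow~\cite{DGT,Remarks,FTV} and keep the eight transverse bosons and the $\kappa$-fixed fermions. As in those papers, longitudinal modes are taken to cancel against ghosts and the normalization of the measure to be the same for all discs. Then
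\be\label{Gamma}
\Gamma=\ln\det\cO_1+\tfrac32\ln\det\cO_2+\tfrac12\ln\det\cO_3-2\ln\det\cD\,.
\ee
The two $AdS_5$ modes and three $S^5$ modes transverse to $H^3\times S^2$ have
\be
\cO_{1,2}=h^{-1}L_{1,2}\,,\qquad L_{1,2}=-\p\pb+p\pm h\,.
\ee
The operator $\cO_3$ is the Jacobi operator for the three normal directions inside $H^3\times S^2$, and $\cD$ is a four-component Dirac operator. We call the solution \emph{stable} if $\cO_2>0$. This implies $\cO_1>0$ and, as we shall see, $\cO_3>0$.

\subsection{Killing spinors and fermions}

Let $\bX=Y+\vec X\cdot\vec\sigma$ and $\slashed n=\vec n\cdot\vec\sigma$. We represent spinors of $H^3\times S^2$ by complex $2\times2$ matrices, with hermitian product $(\theta,\theta')=\tr\theta^\dagger\bX^{-1}\theta'$. For a tangent vector $\xi=(\delta\bX,\delta\vec n)$ set
\be
\gamma(\xi)\theta=\tfrac12\,\delta\bX\,\bX^{-1}\theta\,\slashed n-\tfrac12\,\theta\,\delta\slashed n\,,\qquad \Lambda\theta=\theta\,\slashed n\,.
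\ee
These operators are hermitian, with $\gamma(\xi)^2=|\xi|^2/4$ and $\Lambda^2=1$. The spin connection is $D=d-\Lambda\gamma(d)$, and it commutes with $\Lambda$. We abbreviate $\gamma=\gamma(\p)$ and $\bar\gamma=\gamma(\pb)$, so that $\gamma^2=0$ and $\{\gamma,\bar\gamma\}=h$.

A ten-dimensional Weyl spinor consists of four copies of this space, labelled by its transverse $SO(2)\times SO(3)$ spins. On each copy the five-form coupling is proportional to $\Lambda$. After a constant rescaling of $\theta_2$, the Killing spinor equation is $D\theta_{1,2}+\Lambda\gamma(d)\theta_{2,1}=0$. One solution is
\be
\ep_1=1-\bX\slashed n\,,\qquad \ep_2=1+\bX\slashed n\,.
\ee
Equations \eqref{bps} are the components of $d\bX\,\bX^{-1}-d\slashed n\,\slashed n=i*d(\bX\slashed n)$, which is the same as
\be\label{kappa}
\gamma\ep_1=0=\bar\gamma\ep_2\,.
\ee

In the $\kappa$-invariant variables $\psi_1=\gamma\theta_1\in\ker\gamma$ and $\psi_2=\bar\gamma\theta_2\in\ker\bar\gamma$, the Green-Schwarz equations are the vanishing of
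\be\label{GS}
\bD_0\psi=\big(D_{\bar w}\psi_1+\gamma\Lambda\psi_2\,,\ D_w\psi_2+\bar\gamma\Lambda\psi_1\big)\,.
\ee
Copies of opposite $SO(2)$ charge are paired in the action, which explains the exponent in \eqref{Gamma}.

Define $f_1=\gamma\Lambda\ep_2$ and $f_2=\bar\gamma\Lambda\ep_1$. The Killing equation and \eqref{kappa} imply
\be
D_{\bar w}\ep_1=0\,,\qquad D_{\bar w}f_1=-h\,\ep_1\,,\qquad \gamma\Lambda f_2=\{\gamma,\Lambda\bar\gamma\Lambda\}\ep_1=p\,\ep_1\,,
\ee
and the same with $1\leftrightarrow2$ and $w\leftrightarrow\bar w$. The last step uses that conjugation by $\Lambda$ reverses the $S^2$ part of a vector. Writing $\psi_i=\alpha_i\ep_i+\eta_if_i$, we get
\be\label{D0}
\bD_0\psi=\big(\pb\alpha_1-h\eta_1+p\eta_2\,,\ \pb\eta_1+\alpha_2\,;\ \ \p\alpha_2-h\eta_2+p\eta_1\,,\ \p\eta_2+\alpha_1\big)\,.
\ee
Eliminating $\alpha_{1,2}$ leaves $L_1(\eta_1-\eta_2)=0$ and $L_2(\eta_1+\eta_2)=0$. The Dirac operator is thus the first-order form of $L_1\oplus L_2$.

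To regularize it we need orthonormal frames. Directly from the definitions,
\be
(\ep_i,\ep_j)=4Y\delta_{ij}\,,\quad (\ep_2,\Lambda\ep_2)=-(\ep_1,\Lambda\ep_1)=4\,,\quad (\ep_1,\gamma(\xi)\ep_2)=0\,.
\ee
So $(\ep_1,\gamma\ep_2)$ and $(\ep_2,\bar\gamma\ep_1)$ are orthogonal bases of $\ker\gamma$ and $\ker\bar\gamma$. Projecting on them, and differentiating $(\ep_i,\ep_i)=4Y$, gives
\be\label{fexp}
f_1=Y^{-1}\gamma\ep_2-\p y\,\ep_1\,,\qquad f_2=-Y^{-1}\bar\gamma\ep_1-\pb y\,\ep_2\,.
\ee
In particular $(\ep_i,f_i)$ are bases everywhere. Introduce
\be
\varphi=\frac u4-\frac y2\,,\qquad \mu=\frac{\sqrt h\,r}{Y}=r\,e^{2\varphi}\,.
\ee
The frames $s=e^{\varphi}(\ep_1,\gamma\ep_2/\sqrt h)$ and $t=\bar\gamma s/\sqrt h$ are orthonormal up to the factor $2h^{1/4}$, the usual Weyl rescaling of a spinor. Components in these frames are $g_i(\alpha_i,\eta_i)^T$, with
\be
g_1=\begin{pmatrix}e^{-\varphi}&-e^{-\varphi}\p y\\0&e^{\varphi}\end{pmatrix},\qquad g_2=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\bar g_1\,.
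\ee
With $g=g_1\oplus g_2$, and using \eqref{pr},
\be\label{Dblock}
\bD=g\,\bD_0\,g^{-1}=\begin{pmatrix}\pb+\bar A&M_1\\M_2&\p+A\end{pmatrix},\qquad
\bar A=-A^\dagger=\begin{pmatrix}\pb\varphi&\mu\\0&-\pb\varphi\end{pmatrix},
\ee
\be
M_{1,2}=\sqrt h\,(\mathbf a\mp v)\,,\qquad
\mathbf a=\begin{pmatrix}-\frac{1+r}{2Y}&-\frac{\p y}{\sqrt h}\\[1mm]-\frac{\pb y}{\sqrt h}&\frac{1+r}{2Y}\end{pmatrix}.
\ee
Exchange the two rows of $h^{-3/4}\bD h^{1/4}$ and reverse the sign of the new second row. This gives the hermitian operator of the gauge $\theta_1=\theta_2$,
\be\label{Dirac}
\cD=i\sigma^a\nabla_a+\sigma_3\otimes\mathbf a+v\,.
\ee
For the latitude it splits into the two-component operators of~\cite{FTV,CMZ,AFPRS}.

\subsection{The mixed bosonic modes}

A real normal vector $\xi$ acts on $\ker\gamma$ as a traceless hermitian matrix. We may therefore parametrize it by a real $a$ and a complex $b$:
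\be
\gamma(\xi)\ep_1=a\ep_1+b\,\gamma\ep_2\,,\qquad \gamma(\xi)\ep_2=a\ep_2-\bar b\,\bar\gamma\ep_1\,,\qquad |\xi|^2=4(a^2+h|b|^2)\,.
\ee
On \emph{any} conformally parametrized surface, $\Psi=(\gamma\ep_1,\bar\gamma\ep_2)$ satisfies
\be\label{offshell}
\bD_0\Psi=\big(\gamma(H)\ep_1,\gamma(H)\ep_2\big)\,,
\ee
where $H$ is $h$ times the mean curvature vector. This follows from \eqref{GS} and the Killing equation. We linearize \eqref{offshell} about our solution, where $\Psi=0$ and $H=0$, and use $\delta H=-h\,\cO_3\xi$.

By conformality, the tangential variation of the vector $\p$ is proportional to $\p$ and annihilates $\ep_1$. Hence $\delta\Psi_1=\gamma(\nabla_w\xi)\ep_1-\gamma\Lambda\gamma(\xi)\ep_2$, where $\nabla$ is the normal connection. In the frame $s$, $\nabla_w$ acts on $\gamma(\xi)$ as $\p+[A,\,\cdot\,]$. Define
\be
\cB b=h^{-1}\p(hb)-b\,\p y-\bar b\,\pb y\,,\qquad \rho=\frac{2r}{Y}\,,\qquad \cZ=\cB b-\rho a\,.
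\ee
Then
\be
\begin{split}
\gamma(\nabla_w\xi)\ep_1&=(\p a+\sqrt h\,\mu\bar b)\,\ep_1+(\cZ+\bar b\,\pb y)\,\gamma\ep_2\,,\\
\gamma\Lambda\gamma(\xi)\ep_2&=af_1+\bar b\,(Yp\,\ep_1+\pb Y f_1)\,.
\end{split}
\ee
By \eqref{pr} and \eqref{fexp} the difference has components $\alpha_1=\p a+\cZ\,\p Y$ and $\eta_1=Y\cZ-a$. The components of $\delta\Psi_2$ are their complex conjugates. Applying \eqref{D0}, the components $(a',b')$ of $\delta H$ are
\be
a'=-L_2a+h\rho\Re\cZ\,,\qquad b'=\pb\cZ+(\cZ+\bar\cZ)\,\pb y\,.
\ee
One integration by parts in $-\int d^2w\,(aa'+h\Re\bar b\,b')$ now gives the quadratic form of $\cO_3$,
\be\label{Jacobi}
\frac1{16}\int dA\;\xi\cdot\cO_3\xi=\int d^2w\,\Big(aL_2a+h\,|\cB b-\rho a|^2\Big)\,.
\ee

The operator $\cB$ has no normalizable kernel. For $\beta=h(b\,d\bar w+\bar b\,dw)$, the equation $\cB b=0$ reads $d\beta=0=d(Y^{-2}{*\beta})$, and integration by parts gives $\beta=0$. Thus $\cO_2>0$ implies $\cO_3>0$.

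There is, however, a cokernel. The equation $b'=0$ implies $L_1(Y\operatorname{Im}\cZ)=0$, so a normalizable solution is real. It must then be proportional to $Y^{-2}$. We shall need
\be\label{N01}
N_0=\int d^2w\,\frac{h}{Y^4}\,,\qquad N_1=\int d^2w\,\frac{2hr}{Y^4}\,,\qquad L_2\,\frac1Y=\frac{h\rho}{Y^2}\,,
\ee
where the last identity follows from \eqref{pr}.

\section{Determinants and their regularization}\label{sec:det}

All the operators are now expressed through $h$ and $Y$, if we regard \eqref{pr} and \eqref{rdef} as definitions of $p$, $r$ and $v$. Call a pair $(h,Y)$ \emph{admissible} if it obeys \eqref{asym} and $\cO_2>0$. It need not come from a string. For an admissible pair $r$ is bounded. Since
\be
\int d^2w\;Yf\,L_2(Yf)=\int d^2w\,\big(Y^2|\p f|^2-2hY^2f^2\big)\,,
\ee
the admissible pairs form a convex set in the variables $(Y^2,hY^2)$. Every stable solution is therefore joined to the circle by an admissible path, and it suffices to compute $\delta\Gamma$. Along such a path $\delta u=O(\sigma^2)$ and $\delta y=\delta y_0(\tau)+O(\sigma^2)$.

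Zeta functions are built from heat traces in the induced metric, with the integrand for the circle subtracted at the same $w$. Near the boundary each operator tends to an operator on $AdS_2$. The corrections of relative order $\sigma$ are of two kinds. Those linear in $\dot y_0$ are odd under $\tau\to-\tau$. Those linear in $1/Y$ or $r/Y$ are odd under $Y\to-Y$, which acts on $\cO_3$ and, up to a sign, on $\cD$ by a constant unitary conjugation. Both kinds drop out of traces, and the remaining corrections are $O(\sigma^2)$. The subtracted traces thus converge, and their cyclicity produces no boundary term. Consequently $\delta\ln\det\cO$ is the finite part at $s=0$ of ${\rm Tr}\,\delta\cO\,\cO^{-1-s}$.

We use the standard local form of this finite part~\cite{Vassilevich,Moretti}. For a Laplace-type operator in two dimensions, the finite part of the kernel of $\cO^{-1-s}$ at coincident points, and of its first derivative, is obtained by subtracting from the Green function
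\be\label{parametrix}
-\frac{1}{4\pi}\,\mathcal P(x,x')\Big(\ln\frac{d^2}{4}+2\gamma_E\Big)\,.
\ee
Here $d$ is the geodesic distance and $\mathcal P$ is parallel transport with the connection appearing in $\cO$. Variations of the conformal factor are given by the Seeley coefficient $\frac1{4\pi}\tr(R/6-E)$ of $\cO=-\nabla^2+E$.

Put $\Delta=w-w'$ and $\ell=\ln(h|\Delta|^2)+2\gamma_E$. For $\cO=h^{-1}(-\p\pb+V)$, let $G$ be the inverse of $-\p\pb+V$ with respect to $d^2w$, and let $W=\lim_{w'\to w}(\pi G+\ell)$. Then
\be\label{scalarvar}
\delta\ln\det\cO=\frac1\pi\int d^2w\,\Big[\delta V\,W+\delta u\,\big(V+\tfrac16\p\pb u\big)\Big]\,.
\ee
The Green functions of $AdS_2$ give the boundary behaviour
\be\label{Wbdy}
W=O(\sigma^2\ln\sigma)+\begin{cases}2\gamma_E-2&\text{if }V=2h+O(1)\,,\\2\gamma_E&\text{if }V=O(1)\,.\end{cases}
\ee
The first case applies to $L_1$ and the second to $L_2$. We denote the corresponding quantities by $G_{1,2}$ and $W_{1,2}$.

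For an operator of the form \eqref{Dblock} with $n\times n$ blocks and inverse $G$, covariant point splitting means
\be\label{split}
\reg{G}=\lim_{w'\to w}\left[G-\frac1\pi\begin{pmatrix}\mathcal P/\Delta&-M_1\ell\\-M_2\ell&\mathcal P/\bar\Delta\end{pmatrix}\right],\qquad \mathcal P=1-A\Delta-\bar A\bar\Delta\,.
\ee
The corresponding determinant is defined by
\be\label{detc}
\delta\ln{\det}_c=\int d^2w\,\Big[\tr\delta\bD\,\reg G+\frac{\delta u}{\pi}\Big(\tr M_1M_2-\frac n{12}\,\p\pb u\Big)\Big]\,.
\ee
Subtracting the equations that $G$ obeys in $w$ and in $w'$ gives the Ward identity
\be\label{Ward}
\pb\reg{G_{11}}+[\bar A,\reg{G_{11}}]+M_1\reg{G_{21}}-\reg{G_{12}}M_2=-\frac F\pi-\Pi_{11}(w,w)\,.
\ee
Here $F=\p\bar A-\pb A+[A,\bar A]$, and $\Pi=1-\bD G$ projects on the cokernel, if there is one.

The determinant $\det_c\cD$ differs from $\det_\zeta\cD=(\det\cD^2)^{1/2}$. In the square of \eqref{Dirac} the mass $\mathbf a$ produces no first-order term, but $v$ shifts the connection by $-iv\sigma_a$. Acting with $\cD$ on \eqref{parametrix} then gives the singular terms in \eqref{split} together with
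\be
-\frac{i\sigma_a(x-x')^a}{2\pi d^2}\;iv\,\sigma_b(x-x')^b=\frac{v}{2\pi}\,.
\ee
Subtracting this extra piece changes the variation by $-\frac1{2\pi}\int dA\,\tr(v\,\delta\cD)$. The Seeley coefficient of $\cD^2$ reproduces the last term of \eqref{detc}. Therefore
\be\label{twoschemes}
\ln{\det}_\zeta\cD=\ln{\det}_c\cD-\frac1\pi\int v^2\,dA\,,
\ee
which also shows that \eqref{detc} is integrable. A constant rescaling of one chirality sends $M_{1,2}\to e^{\pm\chi}M_{1,2}$. The subtraction \eqref{split} is covariant under this similarity transformation, whereas $v^2=\tr(M_2-M_1)^2/8h$ is not invariant. The extra term is thus a violation of chiral covariance introduced by squaring $\cD$, in line with the suspicion of~\cite{AFPRS}.

\subsection{The fermionic determinant}

The inverse of \eqref{D0} follows from $G_{1,2}$ by eliminating $\alpha_{1,2}$. A source in the first equation gives
\be
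\eta_1=\tfrac12(G_2-G_1)\,,\qquad \eta_2=\tfrac12(G_2+G_1)\,,\qquad \alpha_1=-\p\eta_2\,,
\ee
and a source in the second gives $\eta_1=\frac12\p'(G_1+G_2)$.

Near the boundary $\eta_1-\eta_2=O(\sigma^2)$ and $\eta_1+\eta_2=O(\sigma)$. It follows that $g_1(\alpha_1,\eta_1)^T=O(\sigma)$, so the solution is normalizable. Conversely, a normalizable zero mode of $\cD$ would give decaying zero modes of $L_{1,2}$, and there are none. We have therefore found the inverse of $\cD$.

The inverse of $\bD$ is $g(w)\,\bD_0^{-1}(w,w')\,g^{-1}(w')$. Expanding in $\Delta$ and subtracting as in \eqref{split},
\be\label{Gferm}
\begin{gathered}
\pi\,g_1^{-1}\reg{G_{11}}\,g_1=\begin{pmatrix}-d_1&\cdots\\ d_2&d_1\end{pmatrix},\qquad
\pi\big(g_2^{-1}\reg{G_{21}}\,g_1\big)_{21}=\tfrac12(W_1+W_2)\,,\\
d_1=\tfrac14\p(W_1+W_2)+(r-1)\,\p y\,,\qquad d_2=\tfrac12(W_2-W_1)-r\,.
\end{gathered}
\ee
The omitted entry is not needed, and the other chirality contributes the complex conjugate.

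Now write $\delta\bD=g\,\delta\bD_0\,g^{-1}-[\bD,\chi]$ with $\chi=\delta g\,g^{-1}$. The first term involves only $\delta h$ and $\delta p$. The second is evaluated with \eqref{Ward}, using
\be
\chi_1=\begin{pmatrix}-\delta\varphi&-e^{-2\varphi}\p\delta y\\0&\delta\varphi\end{pmatrix},\quad
F_{11}=-F_{22}=2\p\pb\varphi+\mu^2\,,\quad F_{21}=e^{2\varphi}\,\pb r\,.
\ee
The result is the pointwise identity
\be\label{fermdens}
\begin{split}
\pi\tr\delta\bD\,\reg G={}&\delta(p+h)\,W_1+\delta(p-h)\,W_2+2r\,\delta h\\
&+4\delta\varphi\,(2\p\pb\varphi+\mu^2)+2\Re\big(\p\delta y\,\pb r-\pb j\big)\,,
\end{split}
\ee
with
\be
j=\pi\tr\chi_1\reg{G_{11}}=\tfrac12\delta\varphi\,\p(W_1+W_2)+\delta\varphi\,\p y\,(W_2-W_1-2)-d_2\,\p\delta y\,.
\ee
By \eqref{Wbdy} and $\p_\sigma\delta y=O(\sigma)$, neither $j$ nor $r\,\p\delta y$ has a flux through the boundary.

From \eqref{pr} one has $\delta(\mu^2)=2r(\p\pb\delta y-\delta h)-4\mu^2\delta\varphi$. We insert \eqref{fermdens} in \eqref{detc}, where $n=2$ and $\tr M_1M_2=2p$, and subtract \eqref{scalarvar} for $\cO_1$ and $\cO_2$. This gives
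\be\label{fermres}
\delta\ln{\det}_c\cD=\delta\ln\det\cO_1+\delta\ln\det\cO_2+\mathcal A-\frac1\pi\,\delta\!\int d^2w\,\mu^2\,,
\ee
where
\be\label{anomaly}
\begin{split}
\mathcal A&=\frac1\pi\int d^2w\,\big(8\,\delta\varphi\,\p\pb\varphi-\tfrac12\delta u\,\p\pb u\big)\\
&=\frac1\pi\int d^2w\,\big[\delta y\,\p\pb(2y-u)-\delta u\,\p\pb y\big]\,.
\end{split}
\ee
The integral converges by \eqref{asym}.

\subsection{The determinant of the mixed modes}

If $\cB$ were invertible, a shift of $b$ would decouple the two terms in \eqref{Jacobi}. To account for the cokernel, replace $\rho$ by $\nu\rho$ with $0\le\nu\le1$. At $\nu=0$ the operator is $\cO_2\oplus\cB^\dagger\cB$, and
\be\label{nuder}
\p_\nu\ln\det\cO_3(\nu)=-2\int d^2w\;h\rho\,\Re\cZ_{\rm reg}(w,w)\,.
\ee
Here $\cZ(w,w')$ is $\cB b-\nu\rho a$, evaluated on the solution with a unit source for $a$ at $w'$.

The equations for that solution are $\cB^\dagger\cZ=0$ and $L_2a-\nu h\rho\Re\cZ=\delta_{w'}$. Hence $\cZ=z_0/Y^2$ and, by \eqref{N01}, $a=G_2+\nu z_0/Y$. The constant $z_0$ is fixed by requiring that $\cB b=\cZ+\nu\rho a$ be orthogonal to $Y^{-2}$:
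\be
z_0=-\frac{\nu}{Y(w')\,(N_0+\nu^2N_1)}\,.
\ee

The subtraction \eqref{parametrix} also contributes. Regard $\sqrt h\,b$ as a real vector $B$. The mixing then enters through $({\rm div}B-\nu\rho a)^2$, so the connection rotates $a$ into $B$, with $\mathcal P_{Ba}=\frac12\nu\rho\,(x-x')$. When ${\rm div}B-\nu\rho a$ acts on \eqref{parametrix} the logarithms cancel and $-\nu\rho/4\pi$ remains. Green functions with respect to $d^2w$ are four times the covariant ones, so
\be
\Re\cZ_{\rm reg}=\frac{z_0}{Y^2}+\frac{\nu\rho}{\pi}\,.
\ee
Integrating \eqref{nuder} and using $h\rho^2=4\mu^2$,
\be\label{O3res}
\ln\det\cO_3=\ln\det\cO_2+\ln\det\cB^\dagger\cB+\ln\frac{N_0+N_1}{N_0}-\frac4\pi\int d^2w\,\mu^2\,.
\ee

It remains to treat $\cB$. On the doublet $h^{3/4}(\bar b,b)$ it acts, after Weyl rescaling, as
\be
\mathbb B=\begin{pmatrix}\pb+\pb\vartheta&-\p y\\-\pb y&\p+\p\vartheta\end{pmatrix},\qquad \vartheta=\frac u4-y\,.
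\ee
The two blocks carry opposite unitary connections, the first having $\bar A=\pb\vartheta$ and $A=-\p\vartheta$. Since $M_2=M_1^\dagger$, these connections are not shifted in $\cB^\dagger\cB$ or $\cB\cB^\dagger$. The zeta-function variation is therefore given by \eqref{split}, and by the Seeley term of \eqref{detc} with $n=2$, with the zero mode of $\cB\cB^\dagger$ omitted:
\be\label{Bvar}
\delta\ln\det\cB^\dagger\cB=\int d^2w\,\Big[2\Re\tr\delta\mathbb B\,\reg G+\frac{\delta u}\pi\Big(2|\p y|^2-\frac{\p\pb u}6\Big)+\frac{h\,\delta u}{2N_0Y^4}\Big]\,.
\ee
Here $G=(\mathbb B^\dagger\mathbb B)^{-1}\mathbb B^\dagger$, with the adjoint taken in the induced metric.

Let $L_*=-\p\pb+|\p y|^2-\p\pb y$, which annihilates $1/Y$\footnote{$L_*$ is the Moutard transform of $L_1$. The two are the scalar Laplacians of a Witten-deformed de Rham complex~\cite{Witten}, and the calculation that follows is a version of the anomaly formula for analytic torsion~\cite{RS}.}. The operator $e^{\vartheta}\mathbb Be^{-\vartheta}$ maps
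\be
\begin{pmatrix}\p-\p y\\-\pb+\pb y\end{pmatrix}f\ \mapsto\ \begin{pmatrix}-1\\1\end{pmatrix}L_1f\,,\qquad
\begin{pmatrix}\p+\p y\\\pb+\pb y\end{pmatrix}f\ \mapsto\ -\begin{pmatrix}1\\1\end{pmatrix}L_*f\,.
\ee
Let $G_*$ be the symmetric decaying solution of $L_*G_*=\delta-hY^{-3}(w)Y^{-1}(w')/N_0$. Then
\be
G_{11},\ G_{12}=\tfrac12\,e^{\vartheta(w')-\vartheta(w)}\big[\mp(\p-\p y)G_1-(\p+\p y)G_*\big]\,,
\ee
and the boundary falloff is normalizable. The finite parts are
\be\label{GB}
\begin{split}
\pi\reg{G_{11}}&=-\tfrac14\p(W_1+W_*)+\tfrac12\p y\,(W_1-W_*+4)\,,\\
\pi\reg{G_{12}}&=\pi\reg{G_{11}}+\tfrac12\p W_1-\p y\,(W_1+2)\,.
\end{split}
\ee
The potential of $L_*$ is $O(1)$. By \eqref{Wbdy}, the normal component of $\pi\reg{G_{11}}-\p y$ thus vanishes at the boundary.

The first term of \eqref{Bvar} equals $4\Re\big(\pb\delta\vartheta\,\reg{G_{11}}-\pb\delta y\,\reg{G_{12}}\big)$. We eliminate $\reg{G_{12}}$ with \eqref{GB}. For $\reg{G_{11}}$ we use the real part of \eqref{Ward},
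\be
\Re\pb\reg{G_{11}}=-\frac2\pi\,\p\pb\vartheta-\frac{h}{2N_0Y^4}\,.
\ee
This gives
\be
\begin{split}
2\pi\Re\tr\delta\mathbb B\,\reg G={}&2\,\delta(p+h)\,W_1+(\delta u-8\delta y)\Big(2\p\pb\vartheta+\frac{\pi h}{2N_0Y^4}\Big)-8\,\delta y\,\p\pb y\\
&+\Re\pb\Big[\pi\,\delta u\,\reg{G_{11}}-8\delta y\,\big(\pi\reg{G_{11}}-\p y\big)-2W_1\,\p\delta y\Big]\,.
\end{split}
\ee
The last line has no flux through the boundary. In \eqref{Bvar} the terms containing $N_0$ add up to
\be
\frac1{N_0}\int d^2w\,(\delta u-4\delta y)\,\frac{h}{Y^4}=\delta\ln N_0\,.
\ee
After subtracting twice \eqref{scalarvar} for $\cO_1$, the other terms are four times \eqref{anomaly}. Hence
\be\label{Bres}
\delta\ln\det\cB^\dagger\cB=2\,\delta\ln\det\cO_1+4\mathcal A+\delta\ln N_0\,.
\ee

\subsection{The effective action}

Insert \eqref{fermres}, \eqref{O3res} and \eqref{Bres} in \eqref{Gamma}. The determinants of $\cO_1$ and $\cO_2$ cancel, and so do $\mathcal A$ and $\int\mu^2$. For every admissible pair we are left with
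\be
\delta\Gamma_c=\frac12\,\delta\ln(N_0+N_1)=\frac12\,\delta\ln\int\frac{1+2r}{Y^4}\,dA\,.
\ee
Integrate along the path from the circle to a stable solution of \eqref{bps}. At both ends the integral is given by \eqref{top}, so
\be
\Gamma_c-\Gamma_c^{\rm circle}=\frac12\ln\frac{k}{c^3}\,.
\ee
For $k=1$ we have $1/c=C$, and this is \eqref{main}, in agreement with \eqref{gauge}. Equation \eqref{mainzeta} follows from \eqref{twoschemes}, since $v=0$ for the circle.

The latitude provides an independent check at finite $\theta_0$. In cylinder coordinates its metric is $\Omega^2(d\sigma^2+d\tau^2)$, with
\be
\Omega^2=\frac1{\sinh^2\sigma}+\frac1{\cosh^2(\sigma+\sigma_0)}\,,\qquad v=\frac{1}{\Omega^2\cosh^2(\sigma+\sigma_0)}\,,
\ee
and $\tanh\sigma_0=\cos\theta_0=C$. Changing variable to $t=\tanh(\sigma+\sigma_0)$,
\be
\frac2\pi\int v^2\,dA=4\int_C^1\frac{(t-C)^2\,dt}{1-C^2+(t-C)^2}=2\Big(4\sin^2\frac{\theta_0}2-\theta_0\sin\theta_0\Big)\,.
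\ee
With this value, \eqref{mainzeta} coincides with eq.~(38) of~\cite{AFPRS}, which was obtained there by summing Fourier modes. The extra term is $O(\theta_0^4)$, which is why it does not affect the agreement found in~\cite{FTV}. Equation \eqref{main} gives the result of~\cite{CMZ}.

\section{Discussion and outlook}

We have shown that the invariance of 1/8-BPS Wilson loops under area-preserving deformations, known at the classical level from~\cite{GPR}, survives at one loop in the string sigma model, with the area dependence predicted by gauge theory. The individual determinants are nonlocal functionals of the contour. Their combination reduces to one integral, which arises from the cokernel of $\cB$ and is fixed by topology.

The regularization is two-dimensional and diffeomorphism invariant, and it needs no cut at the centre of the disc. It thus supplies, for this class of surfaces, the kind of method called for in~\cite{Forini}. It also locates the difference between the calculations of~\cite{CMZ} and~\cite{AFPRS} in the single local term \eqref{twoschemes}.

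The result concerns the fluctuations about a given classical solution. We have not proved that a solution exists for every contour, which is also assumed in~\cite{GPR}. Nor have we proved that stability and $k=1$ are automatic for the dominant saddle. They are open conditions, satisfied by every latitude with $C>0$ and hence by all nearby solutions. The absolute normalization cancels in the ratio and is not determined here.

It would be interesting to include cusps, the unstable saddle, and the branched worldsheets of multiply wound loops, for which $h$ has zeros and new zero modes are expected. A further natural target is the class of 1/16-BPS loops on $S^3$, where no exact gauge theory answer is available and a similar reduction would give a prediction.

\end{document}
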